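\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
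\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Intrinsic formality in type D and beyond]{Intrinsic formality of Khovanov diagram algebras for type $\rm D$ and of parabolic category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every parabolic subgroup $P$ of a complex simple group $G$ we decide whether the Koszul algebra of the principal block of parabolic category $\cO$ is intrinsically formal. This is the case precisely when $G/P$ has the Betti numbers of a projective space. In particular the type $\rm D$ arc algebra $\mD_n$ is intrinsically formal if and only if $n\leq 3$. We show moreover that it carries families of $A_\infty$-structures whose number of parameters grows exponentially with $n$. The main tool is a family of brackets on the cohomology ring of $G/P$ which come from Weyl group invariant vector fields and quantize to deformations of the Koszul dual algebra.
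\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper deals with higher multiplications on Khovanov's arc algebras, on their type $\rm D$ versions due to Ehrig and Stroppel \cite{ES1}, \cite{ES2}, and on the algebras which describe parabolic category $\cO$ in general. A graded algebra $K$ is called \emph{intrinsically formal} if every dg algebra with cohomology algebra $K$ is quasi-isomorphic to $K$. Equivalently, every minimal $A_\infty$-structure extending the product of $K$ is trivial up to isomorphism. When this holds, a geometric model for $K$ is determined by its cohomology. When it fails, formality needs additional input, such as the one found for symplectic arc algebras by Abouzaid and Smith \cite{AS} and by Mak and Smith \cite{MS}.

Let $G$ be a complex simple algebraic group, $P$ a proper parabolic subgroup and $X=G/P$. Let $K=K(P)$ be the basic Koszul algebra of the principal block $\cO_0^{\mathfrak p}$, or equivalently of the category of Schubert constructible perverse sheaves on $X$. For a Grassmannian it is the extended Khovanov arc algebra. For the variety of maximal isotropic subspaces of type ${\rm D}_n$ it is the algebra $\mD_n$ spanned by decorated oriented circle diagrams on $n$ vertices of a fixed parity, \cite{ES2}.

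By a criterion of Kadeishvili, $K$ is intrinsically formal if the Hochschild cohomology groups $\HH^i(K)_{2-i}$ vanish for all $i\geq3$. Stroppel conjectured in her ICM address \cite{St} that this vanishing holds for Grassmannians. For projective spaces it goes back to Seidel and Thomas \cite{ST}. For all other Grassmannians the conjecture was disproved by Barmeier and Wang \cite{BW}, who worked with a presentation of the Koszul dual by a quiver with relations. Very recently Grimont \cite{Gr} gave a quiver presentation in type $\rm D$ and examined the question for $\mD_4$. We know of no result for $\mD_n$ with $n\geq5$, nor for general $P$. Our main result, proved in Section~\ref{Section6}, answers the question in all cases. Nodes of Dynkin diagrams are numbered as in Bourbaki.

\begin{introthm}\label{thmA}
The following are equivalent.
\begin{enumerate}[(i)]
\item The algebra $K(P)$ is intrinsically formal.
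\item $\HH^i(K(P))_{2-i}=0$ for all $i\geq3$.
\item All Betti numbers of $G/P$ are at most $1$.
\item $P$ is maximal, and either $G$ has rank at most $2$, or $P$ belongs to an end node of ${\rm A}_n$, or to the node $1$ of ${\rm B}_n$ or ${\rm C}_n$.
\end{enumerate}
\end{introthm}

In type $\rm D$ we can say much more. Define integers $b_j$ by
\[
\sum_j b_jq^j=\prod_{i=1}^{n-1}(1+q^i).
\]

\begin{introthm}\label{thmB}
The algebra $\mD_n$ is intrinsically formal if and only if $n\leq3$. For $n\geq4$ and $2\leq k\leq\binom n2-4$ the following hold.
\begin{enumerate}
\item $\dim\HH^{2k+2}(\mD_n)_{-2k}\geq b_{k+1}-1\geq1$.
\item There is a family of non-formal dg algebras with cohomology algebra $\mD_n$, indexed by the points of a projective space of dimension $b_{k+1}-2$, in which each quasi-isomorphism class occurs only finitely often. Members of the families for different $k$ are never quasi-isomorphic.
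\end{enumerate}
\end{introthm}

The largest $b_j$ is at least $2^{n-1}/(\binom n2+1)$, so the number of parameters grows exponentially. Already for $n\geq6$ there are uncountably many inequivalent $A_\infty$-structures on $\mD_n$.

Our approach has some parallels with \cite{ES1}. There the centre of a type $\rm D$ diagram algebra, that is its Hochschild cohomology in degree zero, is identified with the cohomology ring of a Springer fibre. The components of this fibre are iterated $\mP^1$-bundles, and the ring is computed, following Kumar and Procesi \cite{KP}, by restricting polynomials to the cone over a Weyl group orbit. We borrow this last device for one step, and work two Hochschild degrees higher and on the other side of Koszul duality. The relevant ring is now $H=H^*(X)$, which is a corner of the Koszul dual $A$ of $K$. Iterated $\mP^1$-bundles allow us to lift derivations from $H$ to $A$, and the cone over a Weyl group orbit shows that the resulting classes are nonzero.

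More precisely, let $\cV=\bigoplus_k\cV_k$ be the $H$-module of derivations of $H$ generated by the Weyl group invariant vector fields on a Cartan subalgebra, and let $E\in\cV_0$ be the Euler derivation. To $\eta\in\cV$ we attach the bracket
\begin{equation}\label{bracket}
\{a,b\}_\eta=E(a)\,\eta(b)-\eta(a)\,E(b),\qquad a,b\in H.
\end{equation}
Write $\kk$ for the degree zero part of $A$.

\begin{introthm}\label{thmC}
For every $\eta\in\cV_k$ with $k\geq1$ there is a finite dimensional algebra $A_\eta$ with radical quotient $\kk$, with associated graded algebra $A$, and with Yoneda algebra $\Ext^*_{A_\eta}(\kk,\kk)\cong K$. If the bracket \eqref{bracket} is not identically zero, then the dg algebra $\RHom_{A_\eta}(\kk,\kk)$ is not formal and $\HH^{2k+2}(K)_{-2k}\neq0$.
\end{introthm}

Three further ideas are borrowed. Passing from $A_\infty$-structures on $K$ to filtered deformations of $A$ is the approach of \cite{BW}. The action of invariant vector fields on Soergel bimodules appears in type $\rm A$ in the work of Khovanov and Rozansky \cite{KR}. The product of $A_\eta$ is an instance of the deformation formula of Coll, Gerstenhaber and Giaquinto \cite{CGG}.

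\subsection*{Outline of the paper:}
Section~\ref{Section2} collects the facts on $K$ and $A$ that we use. In Section~\ref{Section3} vector fields are lifted to derivations of $A$. Section~\ref{Section4} constructs the algebras $A_\eta$ and proves Theorem~\ref{thmC}. Section~\ref{Section5} determines when a nonzero bracket exists. Theorem~\ref{thmA} is deduced in Section~\ref{Section6}, and Theorem~\ref{thmB} in Section~\ref{Section7}, which ends with an explicit example.

\section{Diagram algebras and their Koszul duals}\label{Section2}

\subsubsection*{General assumptions}
We work over $\mC$. Let $\mt$ be a Cartan subalgebra of rank $r$, let $W\supset W_P$ be the Weyl groups of $G$ and $P$, and put $d=\dim X$. Let $S=\mC[\mt]$, and let $I\subset S$ be the ideal generated by the homogeneous $W$-invariants of positive degree. By Borel's theorem
\[
H=H^*(X,\mC)=(S/I)^{W_P}.
\]
We write $H_j=H^{2j}(X,\mC)$ for the part of polynomial degree $j$. If $P$ is maximal, then $h$ denotes a generator of $H_1$. It is a nonzero multiple of an ample class, so the hard Lefschetz theorem holds for $h$.

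\subsection{The Koszul dual}
Let $X_\la$, $\la\in\Lambda$, be the Schubert varieties of $X$, with dimensions $d_\la$ and intersection complexes $\IC_\la$. The hypercohomology $M_\la$ of $\IC_\la$ is a graded $H$-module on which $H_j$ acts with degree $2j$. It lives in the degrees $-d_\la,\ldots,d_\la$, and its two extreme components are one-dimensional. Put $\IC=\bigoplus_\la\IC_\la$, $M=\bigoplus_\la M_\la$ and
\[
A=\bigoplus_iA^i,\qquad A^i=\Hom_{D^b(X)}(\IC,\IC[i]).
\]
Let $e_\la\in A^0$ be the projection onto $\IC_\la$. We use the following results of Beilinson, Ginzburg and Soergel.

\begin{theorem}[{\cite[Sections 1 and 3]{BGS}, \cite{So}, \cite{Gi}}]\label{BGS}\leavevmode
\begin{enumerate}
\item The algebra $A$ is Koszul, with $A^0=\kk=\bigoplus_\la\mC e_\la$. The Koszul algebra $K$ of $\cO_0^{\mathfrak p}$ is isomorphic to $\Ext_A^*(\kk,\kk)$ as a graded algebra.
\item Hypercohomology is an isomorphism of graded algebras $A\cong\End_H(M)$.
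\end{enumerate}
\end{theorem}

Both $A$ and $K$ are isomorphic to their opposite algebras, so the choice of left or right modules plays no role. Let $e$ be the idempotent of the Schubert variety $X$ itself. Its module is $H$ up to a shift, and hence
\[
eAe=H,\qquad eA^{2j}e=H_j.
\]

\begin{lemma}\label{automorphisms}
Every graded automorphism of $A$ fixes $e$. Let $\Gamma$ be the group of automorphisms of $H$ obtained by restricting them. If $P$ is maximal, then a subgroup of finite index in $\Gamma$ consists of scalings, that is, of maps acting on each $H_j$ by $z^j$ for some $z\in\mC^*$.
\end{lemma}

\begin{proof}
A graded automorphism permutes the $e_\la$. Endomorphisms of $M_\la$ have degree at most $2d_\la$. Hence $e$ is the only $e_\la$ with $e_\la A^{2d}e_\la\neq0$, and it is fixed.

The automorphisms fixing every $e_\la$ form a subgroup of finite index. The space $e_\la Ae=\Hom_H(H,M_\la)$ starts in degree $d-d_\la$, where it is spanned by the restriction map $H\to M_\la$. By duality, the lowest component of $eAe_\la$ is spanned by the adjoint map. The composite of these two maps is multiplication by the Schubert class $[X_\la]$. So $[X_\la]$ spans the lowest component of the ideal $eAe_\la Ae$ of $H$, and our subgroup rescales each Schubert class. If $P$ is maximal, then every Schubert class of degree $j$ occurs in $h^j$ with nonzero coefficient. An element of the subgroup which multiplies $h$ by $z$ therefore multiplies all of $H_j$ by $z^j$.
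\end{proof}

\subsection{Hochschild cohomology}
For a graded algebra $R$ let $\HH^p(R)_w$ be the group of classes of Hochschild $p$-cocycles which raise degrees by $w$. We treat $K$ as a dg algebra with zero differential, so its Hochschild complex carries Koszul signs. We treat $A$ as an ordinary algebra with an auxiliary grading. Two standard facts are needed.

\begin{theorem}\label{standard}\leavevmode
\begin{enumerate}
\item {\rm (Kadeishvili \cite{Ka}, see also \cite[Section 4]{ST})} If $\HH^i(K)_{2-i}=0$ for all $i\geq3$, then $K$ is intrinsically formal.
\item {\rm (Keller \cite{Ke2}, see also \cite{He}, \cite{BW})} Koszul duality gives isomorphisms $\HH^{w+2}(K)_{-w}\cong\HH^2(A)_w$ for all $w$.
\end{enumerate}
\end{theorem}

\section{Vector fields and iterated $\mP^1$-bundles}\label{Section3}

By an \emph{invariant vector field of degree $k\geq 0$} we mean a $W$-equivariant derivation of $S$ which raises polynomial degrees by $k$. It preserves $I$ and $S^{W_P}$, and so induces a derivation of $H$. The gradient $\grad f$ of an invariant $f$ of degree $k+2$, taken with respect to the Killing form, is an example. So is the Euler field $E$, which acts on $H_j$ by $j$.

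\begin{definition}
Let $\cV=\bigoplus_k\cV_k$ be the graded $H$-module of derivations of $H$ generated by the invariant vector fields. Let $\Pi_k$ be the vector space of all brackets $\{\,,\}_\eta$ with $\eta\in\cV_k$.
\end{definition}

Note that $\{\,,\}_{c\eta}=c\{\,,\}_\eta$ for $c\in H$, and that $\{\,,\}_E=0$.

\begin{prop}\label{lift}
For $\eta\in\cV_k$ there is a derivation $D$ of $A$ of degree $2k$ which kills every $e_\la$ and restricts to $\eta$ on $eAe=H$.
\end{prop}

\begin{proof}
An \emph{$\eta$-connection} on a graded $H$-module is a linear endomorphism $\nabla$ of degree $2k$ with
\[
\nabla(cm)=\eta(c)m+c\nabla(m),\qquad c\in H.
\]
Suppose that each $M_\la$ has one. On the module $H$ we take $\eta$ itself. Let $\nabla$ be the direct sum of these connections and put $D(a)=\nabla a-a\nabla$ for $a\in\End_H(M)$. Then $D(a)$ is again $H$-linear, and $D$ has the required properties by Theorem~\ref{BGS}(2).

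It remains to construct the connections. If $\nabla_i$ is a $\xi_i$-connection, then $\sum c_i\nabla_i$ is a $(\sum c_i\xi_i)$-connection. So we may assume that $\eta$ is an invariant vector field $\xi$. A connection passes to a direct summand by composing it with the inclusion and the projection. By the decomposition theorem, $M_\la$ is up to a shift a direct summand of the cohomology of a Bott--Samelson resolution $Z$ of $X_\la$. This is an iterated $\mP^1$-bundle, and
\[
H^*(Z)=\mC\otimes_SS\otimes_{S^{s_1}}S\otimes_{S^{s_2}}\cdots\otimes_{S^{s_l}}S
\]
for simple reflections $s_1,\ldots,s_l$, with $H$ acting through the last factor, see \cite{So}. The field $\xi$ preserves each subring $S^{s_i}$ and the augmentation ideal of $S$. Letting it act by zero on $\mC$ and by the Leibniz rule on the tensor product therefore gives a well-defined operator on $H^*(Z)$. It is a $\xi$-connection.
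\end{proof}

\begin{corollary}\label{HHbound}
We have $\dim\HH^{2k+2}(K)_{-2k}\geq\dim\Pi_k$.
\end{corollary}

\begin{proof}
To a Hochschild $2$-cocycle $\varphi$ of $A$ assign the bilinear map
\[
H\times H\longrightarrow H,\qquad(a,b)\longmapsto e\bigl(\varphi(a,b)-\varphi(b,a)\bigr)e.
\]
Since $eAe$ is commutative, this map vanishes if $\varphi$ is a coboundary. Let $\eta$ and $D$ be as in Proposition~\ref{lift}, and write $|a|$ for the degree of a homogeneous $a\in A$. Then $\varphi(a,b)=|a|\,aD(b)$ is the cup product of two derivations, hence a cocycle of degree $2k$. The bilinear map assigned to it is $2\{\,,\}_\eta$. Thus $\dim\HH^2(A)_{2k}\geq\dim\Pi_k$, and Theorem~\ref{standard}(2) applies.
\end{proof}

\section{Deformations and their Yoneda algebras}\label{Section4}

Fix $\eta\in\cV_k$ with $k\geq1$, put $w=2k$, and choose $D$ as in Proposition~\ref{lift}. Everything below holds for any such choice.

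\subsection{The algebras $A_\eta$}
The operator $D$ is nilpotent, so arbitrary powers of $1+D$ are defined by the binomial series.

\begin{definition}
Let $A_\eta$ be the vector space $A$ with the product given, for homogeneous $a$, by
\[
a*b=a\cdot(1+D)^{-|a|/w}(b).
\]
\end{definition}

\begin{lemma}\label{twist}
The product $*$ is associative, and $e_\la*a=e_\la a$, $a*e_\la=ae_\la$. The $i$th power of the radical of $A_\eta$ is $A^{\geq i}$, and the associated graded algebra is $A$. The corner $eA_\eta e$ is the vector space $H$, and for $a\in H_i$, $b\in H_j$ we have
\begin{equation}\label{commutator}
a*b-b*a\in-\tfrac1k\{a,b\}_\eta+H_{>i+j+k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b$ be homogeneous and put $s=|a|/w$, $t=|b|/w$. Let $\mu$ be the multiplication of $A$, and let $D_1=D\otimes1$ and $D_2=1\otimes D$. The element $aD^l(b)$ has degree $(s+t+l)w$. Hence
\begin{align*}
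(a*b)*c&=a\cdot\mu\Bigl(\sum_l\tbinom{-s}{l}D_1^l(1+D_2)^{-s-t-l}(b\otimes c)\Bigr)\\
&=a\cdot\mu\bigl((1+D_1+D_2)^{-s}(1+D_2)^{-t}(b\otimes c)\bigr).
\end{align*}
Since $D\mu=\mu(D_1+D_2)$, the last expression is $a*(b*c)$. The formulas involving $e_\la$ hold because $|e_\la|=0$ and $D(e_\la)=0$.

Up to terms of degree at least $|a|+|b|+2w$ we have $a*b=ab-s\,aD(b)$. This gives \eqref{commutator}. It also shows that the $A^{\geq i}$ form a filtration by ideals with associated graded algebra $A$. In particular $J=A^{\geq1}$ is the radical, and $J^{*i}\subset A^{\geq i}$. As $A$ is generated in degrees $0$ and $1$, we have $A^{\geq i}\subset J^{*i}+A^{\geq i+1}$. Descending induction on $i$ gives $A^{\geq i}=J^{*i}$.
\end{proof}

\subsection{The dg algebras $R_\eta$}
As a model for $\RHom_{A_\eta}(\kk,\kk)$ we take the dual $R_\eta$ of the reduced bar complex over $\kk$. This is the tensor algebra $R=T_\kk(J^*)$, with $J^*$ in cohomological degree $1$ and with the differential $\partial$ dual to the product $*$ on $J$. The algebra $R$ does not depend on $\eta$; only the differential does. We write $R_0$ for the dg algebra obtained from $A$ itself. It is formal because $A$ is Koszul.

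\begin{lemma}\label{yoneda}
The cohomology of $R_\eta$ is isomorphic to $K$ as a graded algebra.
\end{lemma}

\begin{proof}
Let $R^{p,q}$ be the dual of the degree $q$ part of $J^{\otimes_\kk p}$. We call $q$ the weight. Then $R^{p,q}=0$ for $q<p$, and $\partial=\sum_{l\geq0}\partial_l$, where $\partial_l$ maps $R^{p,q}$ to $R^{p+1,q-lw}$ and $\partial_0$ is the differential of $R_0$. By Theorem~\ref{BGS}(1), the cohomology of $\partial_0$ vanishes for $q\neq p$, and
\[
K^p=R^{p,p}/\partial_0R^{p-1,p}.
\]
For reasons of weight, $\partial$ vanishes on $R^{p,p}$ and agrees with $\partial_0$ on $R^{p-1,p}$. We therefore get a homomorphism of graded algebras $K\to H^*(R_\eta)$.

Let $z\in R^p$ be a $\partial$-cocycle whose component $z_q$ of highest weight has $q>p$. Then $\partial_0z_q=0$, so $z_q=\partial_0y$ with $y\in R^{p-1,q}$, and $z-\partial y$ involves only weights smaller than $q$. Repeating this we reach $R^{p,p}$, so the homomorphism is surjective.

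Now let $z=\partial y$ lie in $R^{p,p}$. If the highest weight $q$ in $y$ exceeds $p$, then $\partial_0y_q=0$, and in the same way we can lower it by subtracting a $\partial$-coboundary from $y$. So we may assume $y\in R^{p-1,p}\oplus R^{p-1,p-1}$. Then $z=\partial_0y_p$ is zero in $K$, so the homomorphism is injective.
\end{proof}

\begin{remark}\label{arity}
The weight modulo $w$ is a grading of the dg algebra $R_\eta$, and $K^p$ has weight $p$. A minimal model compatible with this grading is an $A_\infty$-structure on $K$ with $m_i=0$ unless $i\equiv2\bmod 2k$.
\end{remark}

\begin{lemma}\label{morita}
If $R_\eta$ and $R_{\eta'}$ are quasi-isomorphic dg algebras, then $A_\eta\cong A_{\eta'}$. The same holds with $R_0$ and $A$ in place of $R_{\eta'}$ and $A_{\eta'}$.
\end{lemma}

\begin{proof}
The module $\kk$ generates the bounded derived category of finite dimensional $A_\eta$-modules. By \cite{Ke1} this category is equivalent to the perfect derived category of $R_\eta$, with $\kk$ corresponding to the free module. A quasi-isomorphism thus gives a triangle equivalence between the bounded derived categories of $A_\eta$ and $A_{\eta'}$ which sends $\kk$ to $\kk$. It permutes the indecomposable summands of $\kk$, which are the simple modules. It therefore identifies their closures under extensions, which are the module categories. Both algebras are basic, so they are isomorphic.
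\end{proof}

\begin{prop}\label{distinguish}
Let $\eta\in\cV_k$ and $\eta'\in\cV_{k'}$ have nonzero brackets, with $k,k'\geq1$.
\begin{enumerate}
\item The dg algebra $R_\eta$ is not formal.
\item If $R_\eta$ and $R_{\eta'}$ are quasi-isomorphic, then $k=k'$, and some element of $\Gamma$ carries $\{\,,\}_\eta$ to $\{\,,\}_{\eta'}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $R_\eta$ is formal, then it is quasi-isomorphic to $K$ by Lemma~\ref{yoneda}, and hence to $R_0$. So in both parts Lemma~\ref{morita} provides an isomorphism $\psi$ from $A_\eta$ to $A$ or to $A_{\eta'}$. It respects the radical filtrations and induces a graded automorphism $\phi$ of $A$. By Lemma~\ref{automorphisms} we have $\phi(e)=e$. The idempotents $\psi(e)$ and $e$ are then conjugate by an element of $1+J$. Such a conjugation acts trivially on the associated graded algebra, so we may assume $\psi(e)=e$.

In the situation of (1) this is impossible, since $eAe$ is commutative and $eA_\eta e$ is not, by \eqref{commutator}.

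For (2) apply $\psi$ to \eqref{commutator}. The commutator of $\psi(a)$ and $\psi(b)$ lies in
\[
-\tfrac1k\,\phi(\{a,b\}_\eta)+H_{>i+j+k}.
\]
By \eqref{commutator} for $\eta'$ it also lies in
\[
-\tfrac1{k'}\{\phi(a),\phi(b)\}_{\eta'}+H_{>i+j+k'}.
\]
Choosing $a,b$ with nonzero bracket shows $k'\leq k$, and by symmetry $k=k'$. Comparing the two expressions for arbitrary $a,b$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Combine Lemmas~\ref{twist} and~\ref{yoneda} with Proposition~\ref{distinguish}(1) and Corollary~\ref{HHbound}.
\end{proof}

\section{Brackets on the cohomology of flag varieties}\label{Section5}

We give two criteria for a bracket to be nonzero and then check that they cover all cases.

\subsection{The cone over a Weyl group orbit}
Assume $r\geq2$. Let $f_1,\ldots,f_r$ be basic invariants of $W$, of degrees $2=\delta_1<\delta_2\leq\cdots\leq\delta_r$. Then $\grad f_1$ is a nonzero multiple of $E$, and $\delta_r$ is the Coxeter number. Let $\delta_P$ be the largest degree of a basic invariant of $W_P$ on $\mt$.

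We need two classical facts, see \cite[Chapter 3]{Hu} and \cite{Sp}. First, the Jacobian of the basic invariants of a finite reflection group is a nonzero multiple of the product of its positive roots. Second, a Coxeter element has a regular eigenvector $v\in\mt$ with eigenvalue $\zeta=\exp(2\pi\sqrt{-1}/\delta_r)$.

An invariant $f$ of degree $j$ satisfies $f(v)=\zeta^jf(v)$, so it vanishes at $v$ if $0<j<\delta_r$. Consequently
\begin{equation}\label{cone}
\text{homogeneous elements of $I$ of degree $<\delta_r$ vanish on the cone over $Wv$.}
\end{equation}

\begin{lemma}\label{orbit}
Let $P$ be maximal with $\delta_P+\delta_2\leq\delta_r$. Then $\xi=\grad f_2$ has nonzero bracket on $H$.
\end{lemma}

\begin{proof}
View $h$ as a linear form on $\mt$. The orbit $Wv$ spans $\mt$, so it contains a point $y$ with $h(y)\neq0$. As $y$ is regular, the values $E_y$ and $\xi_y$ of the two vector fields at $y$ are linearly independent. Hence the vector
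\[
y'=h(y)\,\xi_y-\xi(h)(y)\,E_y
\]
is nonzero. By regularity again, the differentials at $y$ of the basic invariants of $W_P$ form a basis of $\mt^*$. So one of these invariants, say $u$, has $du_y(y')\neq0$. This number is the value at $y$ of the polynomial $h\,\xi(u)-\xi(h)E(u)$, which represents $\{h,u\}_\xi$. The polynomial has degree at most $\delta_P+\delta_2-1<\delta_r$. By \eqref{cone} it does not lie in $I$.
\end{proof}

\subsection{Primitive classes}
In this subsection $P$ is maximal. For $2m\leq d$ let $\Prim_m\subset H_m$ be the kernel of multiplication by $h^{d-2m+1}$. By the hard Lefschetz theorem and Poincar\'e duality, the pairing $(u,u')\mapsto h^{d-2m}uu'\in H_d$ is nondegenerate on $\Prim_m$, and
\begin{equation}\label{lefschetz}
H_j=\bigoplus_{0\leq m\leq\min(j,d-j)}h^{j-m}\Prim_m.
\end{equation}
Here $\Prim_0=\mC$ and $\Prim_1=0$.

\begin{lemma}\label{primitive}
Let $\eta\in\cV_{m-1}$ be such that $u=\eta(h)$ lies in $\Prim_m$. For $u'\in\Prim_{m'}$ with $m'\geq m$ we have
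\[
h^{d-m-m'}\{h,u'\}_\eta=
\begin{cases}
-(d-m+1)\,h^{d-2m}uu'&\text{if }m'=m,\\
0&\text{if }m'>m.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $N=d-m-m'$. Then $h^{N+1}u'=0$, and applying $\eta$ gives
\[
h^{N+1}\eta(u')=-(N+1)h^Nuu'.
\]
Since $\{h,u'\}_\eta=h\,\eta(u')-m'uu'$, we get $h^N\{h,u'\}_\eta=-(N+1+m')h^Nuu'$. If $m'>m$, then already $h^Nu'=0$.
\end{proof}

\begin{corollary}\label{lefschetzcriterion}
Let $k\geq1$.
\begin{enumerate}
\item If $\eta\in\cV_k$ and $\eta(h)\notin hH$, then the bracket of $\eta$ is nonzero.
\item If the algebra $H$ is generated by the elements $\eta(h)$ with $\eta\in\cV$, then $\dim\Pi_k\geq\dim H_{k+1}-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{lefschetz} we have $\eta(h)=u+hc$ with $0\neq u\in\Prim_{k+1}$ and $c\in H_k$. The derivation $\eta-cE$ has the same bracket as $\eta$ and sends $h$ to $u$. Apply Lemma~\ref{primitive} to it, with $u'\in\Prim_{k+1}$ pairing nontrivially with $u$.

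(2) The elements $\eta(h)$ form a graded ideal, which by assumption is $H_{>0}$. For each $m\geq2$ we can thus choose a linear map $u\mapsto\eta_u$ from $\Prim_m$ to $\cV_{m-1}$ with $\eta_u(h)=u$. Let $m$ range over $2\leq m\leq\min(k+1,d-k-1)$. To a nonzero tuple $(u_m)\in\bigoplus_m\Prim_m$ assign
\[
\eta=\sum_mh^{k+1-m}\eta_{u_m}\in\cV_k.
\]
Let $m'$ be the largest index with $u_{m'}\neq0$, and let $u'\in\Prim_{m'}$ pair nontrivially with $u_{m'}$. Lemma~\ref{primitive} gives
\[
h^{d-k-1-m'}\{h,u'\}_\eta=-(d-m'+1)\,h^{d-2m'}u_{m'}u'\neq0.
\]
So $\bigoplus_m\Prim_m$ embeds into $\Pi_k$. By \eqref{lefschetz} its dimension is at least $\dim H_{k+1}-1$.
\end{proof}

\subsection{Existence of a nonzero bracket}
In the classical types we use the standard coordinates $x_1,\ldots,x_n$ and the power sums $p_l=\sum_ix_i^l$.

\begin{prop}\label{cases}
If $P$ is not as in Theorem~\ref{thmA}(iv), then some invariant vector field of positive degree has nonzero bracket on $H$.
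\end{prop}

\begin{proof}
\emph{Step 1: maximal parabolics covered by Lemma~\ref{orbit}.} Let $P$ be maximal and belong to the node $j$. The number $\delta_P$ is the largest Coxeter number of a simple factor of the Levi subgroup. The inequality $\delta_P+\delta_2\leq\delta_r$ holds in all the following cases.
\[
\begin{array}{l|l|l|c|c}
\text{type}&\text{nodes}&\delta_P&\delta_2&\delta_r\\ \hline
{\rm B}_n,{\rm C}_n,\ n\geq3&2\leq j\leq n-1&\max(j,2n-2j)&4&2n\\
{\rm D}_n,\ n\geq4&2\leq j\leq n-2&\max(j,2n-2j-2)&4&2n-2\\
{\rm E}_6&j\neq1,6&\leq6&5&12\\
{\rm E}_7&\text{all}&\leq12&6&18\\
{\rm E}_8&\text{all}&\leq18&8&30\\
{\rm F}_4&\text{all}&\leq6&6&12
\end{array}
\]

\emph{Step 2: the remaining maximal parabolics.} We use Corollary~\ref{lefschetzcriterion}(1). The ring $H/hH$ is the quotient of $\mC[\ker h]^{W_P}$ by the restrictions of $f_1,\ldots,f_r$. In each case we give an invariant vector field $\xi$ such that $\xi(h)$ is nonzero in this quotient.

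\emph{Type ${\rm A}_{n-1}$, $2\leq j\leq n-2$.} Take $h=x_1+\cdots+x_j$, and let $\xi$ be the multiple of $\grad p_3$ with $\xi(x_i)=x_i^2-p_2/n$. On $\ker h$ the invariants $x_1^2+\cdots+x_j^2$ and $x_{j+1}^2+\cdots+x_n^2$ are linearly independent, and the only relation in degree $2$ is their sum. So $\xi(h)\neq0$ in $H/hH$.

\emph{Types ${\rm B}_n$, ${\rm C}_n$ with $n\geq3$ and ${\rm D}_n$ with $n\geq4$, $j=n$.} Here $W_P=S_n$ and $h=p_1$. For $\xi=\sum_ix_i^3\partial/\partial x_i$ we get $\xi(h)=p_3$. This is nonzero on $\ker h$, and there is no relation in degree $3$. The node $n-1$ of ${\rm D}_n$ follows by the diagram automorphism.

\emph{Type ${\rm D}_n$, $n\geq4$, $j=1$.} Take $h=x_1$ and $\xi=\grad(x_1\cdots x_n)$. Then $\xi(h)$ is a nonzero multiple of $u=x_2\cdots x_n$, and $H/hH=\mC[u]/(u^2)$.

\emph{Type ${\rm E}_6$, $j=1,6$.} Here $W_P$ has type ${\rm D}_5$. In suitable orthogonal coordinates $h,y_1,\ldots,y_5$, the weights of a $27$-dimensional representation are
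\[
4h,\qquad-2h\pm y_i,\qquad h+\tfrac12(\pm y_1\pm\cdots\pm y_5),
\]
with an even number of minus signs in the last expression. Let $f$ be the sum of their fifth powers and $\xi=\grad f$. Then $\xi(h)$ is a nonzero multiple of $\partial f/\partial h$. With $\rho=\sum_iy_i^2$ we find
\[
\frac{\partial f}{\partial h}\Big|_{h=0}=5\Bigl(-4\sum_iy_i^4+3\rho^2-2\sum_iy_i^4\Bigr)=15\Bigl(\rho^2-2\sum_iy_i^4\Bigr).
\]
The relations in degree $4$ are multiples of $\rho$, and this polynomial is not such a multiple.

\emph{Step 3: parabolics which are not maximal.} If $P\subset P'$, then $H^*(G/P')$ is a subalgebra of $H$ stable under all invariant vector fields. By Steps 1 and 2 we may therefore assume that every maximal parabolic containing $P$ is as in Theorem~\ref{thmA}(iv). Two cases are left.

In the first, $G$ has rank $2$ and $P$ is a Borel subgroup. For $\xi=\grad f_2$ and a basis $a,b$ of $\mt^*$, the bracket $\{a,b\}_\xi$ is a nonzero multiple of the Jacobian of $f_1,f_2$. This is a nonzero multiple of the product of the positive roots, which spans the top degree of $S/I$.

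In the second, $G$ has type ${\rm A}_{n-1}$ with $n\geq4$, and $P$ belongs to the two end nodes. Then $x_1,x_n\in H$. With $\xi$ as in Step 2, the bracket $\{x_1,x_n\}_\xi$ is the class of $x_1x_n(x_n-x_1)$. This polynomial has degree $3<n$ and does not vanish at $v=(1,\zeta,\ldots,\zeta^{n-1})$. By \eqref{cone} its class is nonzero.
\end{proof}

\section{The intrinsically formal cases}\label{Section6}

The next statement reduces to the case of a projective space, which is known from \cite{ST}. We include the short computation.

\begin{lemma}\label{projective}
If all Betti numbers of $X$ are at most $1$, then $\HH^2(A)_w=0$ for $w>0$.
\end{lemma}

\begin{proof}
The parabolic $P$ is maximal, and $H=\mC[h]/(h^{d+1})$ by the hard Lefschetz theorem. There is one Schubert variety in each dimension. Each $M_\la$ is indecomposable, because $e_\la Ae_\la$ is local. In view of the degrees in which it lives, it is $\mC[h]/(h^{d_\la+1})$. So $A$ is the Auslander algebra
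\[
\End_H\Bigl(\bigoplus_{i=1}^{d+1}\mC[h]/(h^i)\Bigr).
\]
Its quiver has arrows $\alpha_i\colon i\to i+1$ (multiplication by $h$) and $\beta_i\colon i+1\to i$ (projection) for $1\leq i\leq d$. The relations are $\rho_i=\beta_i\alpha_i-\alpha_{i-1}\beta_{i-1}$ for $1\leq i\leq d$, where $\alpha_0\beta_0=0$.

We compute with the Koszul bimodule resolution. A $2$-cochain assigns to each $\rho_i$ an element $g_i\in\mC[h]/(h^i)$, and if the cochain has positive degree, then all $g_i$ are divisible by $h$. For $g\in\mC[h]$, consider the $1$-cochain which sends $\alpha_i$ to $g\alpha_i$ and all other arrows to zero. Its coboundary sends $\rho_i$ to $gh$, sends $\rho_{i+1}$ to $-gh$ if $i<d$, and kills the other relations. Subtracting such coboundaries for $i=1,\ldots,d$ in turn makes all $g_i$ zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The varieties in (iv) are projective spaces, quadrics of odd dimension, and the two five-dimensional flag varieties of type ${\rm G}_2$. They all satisfy (iii). Next, (iii) implies (ii) by Lemma~\ref{projective} and Theorem~\ref{standard}(2), and (ii) implies (i) by Theorem~\ref{standard}(1). If (iv) fails, then Proposition~\ref{cases} and Theorem~\ref{thmC} produce a non-formal dg algebra with cohomology algebra $K$. So (i) implies (iv).
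\end{proof}

\section{The diagram algebras of type $\rm D$}\label{Section7}

Let now $X$ be a connected component of the variety of maximal isotropic subspaces of $\mC^{2n}$. Then $K=\mD_n$ by \cite{ES2}, the Koszul grading being the grading by the number of clockwise cups and caps. We have $W_P=S_n$, $d=\binom n2$ and $\dim H_j=b_j$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $n\leq3$ the variety $X$ is a point, $\mP^1$ or $\mP^3$ with its usual Schubert stratification. So $\mD_n$ is intrinsically formal by Theorem~\ref{thmA}.

Let $n\geq4$. The algebra $H$ is generated by the power sums $p_l$, and those with $l$ even lie in $I$. For odd $l$ the vector field $\sum_ix_i^l\partial/\partial x_i$ is invariant and sends $h=p_1$ to $p_l$. Hence Corollary~\ref{lefschetzcriterion}(2) gives $\dim\Pi_k\geq b_{k+1}-1$. The sequence $(b_j)$ is symmetric and unimodal by \eqref{lefschetz}, and $b_3=2$. So $b_{k+1}\geq2$ for $2\leq k\leq d-4$. Part (1) now follows from Corollary~\ref{HHbound}.

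For part (2), choose a subspace $U\subset\Pi_k$ of dimension $b_{k+1}-1$. For each line in $U$ choose $\eta\in\cV_k$ whose bracket spans it, and take $R_\eta$. These dg algebras have cohomology algebra $\mD_n$ by Lemma~\ref{yoneda}. By Proposition~\ref{distinguish} they are not formal, and two of them can be quasi-isomorphic only if they belong to the same $k$ and their lines lie in one $\Gamma$-orbit. A scaling multiplies a bracket of degree $k$ by a constant. By Lemma~\ref{automorphisms} the $\Gamma$-orbits of lines are therefore finite.
\end{proof}

\begin{ex}
Let $n=4$, so that $X$ is a quadric of dimension $6$. In $H$ we have $p_2=p_4=p_6=0$ and $x_1x_2x_3x_4=0$. With $h=p_1$, Newton's identities give
\[
hp_3=-\tfrac18h^4,\qquad p_5=\tfrac1{16}h^5,\qquad p_3^2=-\tfrac18h^6.
\]
For $\xi=\sum_ix_i^3\partial/\partial x_i$ we obtain
\[
\{p_1,p_3\}_\xi=3(p_1p_5-p_3^2)=\tfrac9{16}h^6\neq0.
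\]
So $p_1$ and $p_3$ do not commute in $A_\xi$. By Remark~\ref{arity}, the resulting non-trivial $A_\infty$-structure on $\mD_4$ has $m_3=m_4=m_5=0$.
\end{ex}

\begin{remark}
Theorem~\ref{thmB}(1) is only a lower bound, and we do not claim that every $A_\infty$-structure on $\mD_n$ comes from a bracket. Our results concern the full algebra $\mD_n$. They say nothing about its idempotent truncation to cup diagrams with the maximal number of cups, which is the algebra whose centre is studied in \cite{ES1}.
\end{remark}

\end{document}
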